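# Leafy stores for second-order ML

Claude

*Autonomous unpublished manuscript*

**Abstract.** RML is the call-by-value core of ML with integer references. Contextual equivalence of its finitary terms has been classified for many types. The fragment RML$_{2\vdash1}$, of first-order terms with second-order free variables, was left open in 2015, when two of its subfragments were shown decidable.

We prove that RML$_{2\vdash1}$ is undecidable. This holds already for terms of type $\mathsf{unit}$ with a single free variable.

We also determine the exact boundary. The problem is undecidable for a sequent of the fragment if and only if some free variable takes an argument that can be applied three times in succession, and returns a result that can be applied twice. For all other sequents we give a decision procedure. It adapts the idea behind leafy automata: the part of a play that still matters is arranged in a tree of bounded height, from which answers remove material.

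## 1 Introduction

A fully abstract game model reduces the equivalence of two programs to the equality of two sets of plays. When automata can recognise these sets, one may hope for an algorithm [12]. Call-by-value makes this difficult even at low types. Each partial application of a function can allocate state, and the context can come back to that state later.

The standard setting for these questions is finitary RML [2, 16]. Cotton-Barratt, Hopkins, Murawski and Ong [7] studied the fragment RML$_{2\vdash1}$, in which terms have order at most 1 and free variables have order at most 2. They proved decidability for two incomparable subfragments and left the whole fragment open. We know of no later work that resolves it.

We classify every sequent of the fragment. Call a type *crossing* if it ends in $\sigma\to\tau$, where $\sigma$ admits three successive applications and $\tau$ admits two. The simplest example is

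$$(\mathsf{unit}\to\mathsf{unit}\to\mathsf{unit}\to\mathsf{unit})\to\mathsf{unit}\to\mathsf{unit}\to\mathsf{unit}.$$

If no free variable has a crossing type, equivalence is decidable (Corollary 1). Otherwise it is $\Pi^0_1$-complete (Theorem 5). All earlier undecidability results known to us for recursion-free RML need a term of order at least 2 or a free variable of order at least 3.

Our starting point is the leafy automata of Dixon, Lazić, Murawski and Walukiewicz [10], which were designed for a concurrent call-by-name language. Their configurations are trees in which a node lives from a question to its answer. In their decidable class, the levels controlled by the term branch boundedly, while those controlled by the context need not. They trace undecidability to communication between unbounded levels.

We carry this analysis over to call-by-value, where a function value belongs to two hierarchies. One records which closure produced it, and the other records during which call the context obtained it. Without crossing types, every link between the two hierarchies either follows a branch of one tree or disappears at the next answer to a pending call. With a crossing type, the links can join two unbounded families of nodes permanently, and this is enough to build a Turing machine tape.

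**Related work.** Murawski [16] proved undecidability for closed second-order terms of RML. Hopkins, Murawski and Ong [13] found a fragment decidable by visibly pushdown automata.

The closest work is [7], which represents plays by automata over nested data. In its first subfragment, free variables return ground values after one application. In its second, their arguments can be applied only once. Our decidable class strictly contains the union of the two.

The last unclassified closed types were related in [8] to an extension of branching vector addition systems. Reachability for the unextended systems has recently been proved decidable [5]. We use neither result. Bunting and Murawski [6] obtain decidability without order restrictions against stronger contexts, which have higher-order state and control. Such contexts are not subject to the visibility condition on which our lower bound depends.

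Our algorithm uses the backward procedure for well-structured systems [1, 11] and Ding's well-quasi-order [9]. The same combination appears in work on depth-bounded processes and graph rewriting [15, 4]. Simulating a Turing machine by an arbitrarily long row of finite-state processes is an old idea [3]. Our contribution to the lower bound is to build such a row from visibility alone.

**Structure of the paper.** Sections 2 and 3 recall the language and its game semantics. Sections 4 and 5 introduce pointer automata and their leafy subclass, for which emptiness is decidable. Section 6 translates equivalence problems into pointer automata, and Section 7 shows that non-crossing types yield leafy ones. Section 8 proves undecidability in all remaining cases. Proofs sketched in the body are given in full in the appendices.

## 2 Finitary RML

Types are generated by

$$\beta ::= \mathsf{unit}\mid\mathsf{int}\qquad\qquad \theta::=\beta\mid\mathsf{int\ ref}\mid\theta\to\theta,$$

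where $\mathsf{int}=\{0,\dots,\mathit{max}\}$ and $\mathit{max}\ge1$. The types $\beta$ are *ground*.

Terms are those of the simply typed call-by-value λ-calculus with constants, successor, predecessor, conditionals, while-loops, allocation, dereferencing and assignment. There is also the constructor $\mathsf{mkvar}$, which builds a reference from a read function and a write function. There is no recursion. We write $M\cong N$ if, in every closing context of type $\mathsf{unit}$, $M$ terminates exactly when $N$ does.

We use two measures on types, *order* and *depth*:

| Type | Order | Depth |
|---|---|---|
| $\beta$ | $0$ | $0$ |
| $\mathsf{int\ ref}$ | $1$ | $1$ |
| $\sigma\to\tau$ | $\max(\mathrm{ord}\,\sigma+1,\ \mathrm{ord}\,\tau)$ | $1+\mathrm{dp}\,\tau$ |

The fragment RML$_{i\vdash j}$ consists of the sequents $\Gamma\vdash\theta$ in which all types in $\Gamma$ have order at most $i$ and $\theta$ has order at most $j$.

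It is convenient to give non-ground values *methods*. A function has one method, application. A reference has two, read and write. We write $z.\mu(A)$ for a call of method $\mu$ of $z$.

**Proposition 1 ([13, 7]).** *Every term can be effectively converted into an equivalent canonical form, generated by*

$$\begin{aligned}
C::={}& e\mid V\mid \mathsf{if}\ x\ \mathsf{then}\ C\ \mathsf{else}\ C\mid \mathsf{while}\ C\ \mathsf{do}\ C\mid \mathsf{let}\ x^\beta=C\ \mathsf{in}\ C\\
&\mid \mathsf{let}\ x=\mathsf{ref}\ 0\ \mathsf{in}\ C\mid\ !x\mid x:=y\mid \mathsf{let}\ x=z.\mu(A)\ \mathsf{in}\ C,\\
V::={}&\lambda x.C\mid\mathsf{mkvar}(\lambda x.C,\lambda y.C),\qquad\qquad A::=y^\beta\mid V .
\end{aligned}$$

*Here $e$ is a ground constant, a ground variable, or the successor or predecessor of a variable.*

We call the terms $V$ *literals*. We reserve $!x$ and $x:=y$ for variables bound by $\mathsf{ref}$, and write other accesses to references as calls.

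From now on, terms are canonical, belong to RML$_{2\vdash1}$, and have distinct bound variables. Every literal then has order 1, so its methods take ground arguments. We write $|M|$ for the number of nodes in the syntax tree of $M$.

## 3 Game semantics

We use the game model of Abramsky and McCusker [2] in its operational presentation [14], specialised to our terms. The players are P, the term, and O, the context. The plays of $M$ are generated by a machine with three kinds of *atoms*.

- A *cell* holds an integer.
- A *session* is opened whenever P makes a call, and it may have a *parent* session. If the call returns a non-ground value, the session also serves as the name of that value.
- An *object* is a non-ground value that P has given to O. It belongs to a session and has a record.

A *record* consists of a position in $M$, possibly the ground value just computed there, and an environment. The environment maps the variables in scope to ground values, cells and sessions. As there is no recursion, the position determines what remains to be done in the current method body.

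The machine has a stack $s_0R_0s_1R_1\cdots$ of alternating sessions and records. Initially the stack is $s_0R_0$, with $R_0$ at the start of $M$. O chooses the values of the ground free variables, and each other free variable is bound to a session of its own. These sessions and $s_0$ are *initial* and have no parent.

A record on top of the stack evaluates silently and deterministically until it makes one of the first two moves below. When a session is on top, O makes one of the last two.

- **P-call.** The record reaches $\mathsf{let}\ x=z.\mu(A)\ \mathsf{in}\ C$. A fresh session $s$ is pushed, whose parent is the value of $z$. If $A$ is a literal, a fresh object is created in $s$, with position $A$ and the current environment. This is the *argument object* of $s$.
- **P-return.** The record finishes its body and is popped. If the result is a literal, a fresh object is created in the same way, in the session that is now on top.
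- **O-call.** O selects an object belonging to the top session or to one of its ancestors, together with a method and a ground argument. A record for the method body is pushed, extending the environment of the object.
- **O-return.** The top session $s$, which must differ from $s_0$, is popped. The waiting variable $x$ is bound to a ground value chosen by O, or to $s$ if $x$ is not ground.

The *trace* of a run lists O's initial choice and then the moves, with their methods, ground values and call targets. A target is identified by the move that created it, or by its free variable. A trace is *complete* if the run ends with the stack $s_0$.

In the language of games, calls are questions, returns are answers, and targets are justification pointers. The stack enforces bracketing. The objects in the top session and its ancestors are exactly those introduced in the O-view, so the rule for O-calls is the visibility condition.

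**Theorem 1 ([2]; operational form in [14]).** *For $\Gamma\vdash M,N:\theta$, we have $M\cong N$ if and only if $M$ and $N$ have the same complete traces.*

**Example 1.** Consider $\mathsf{let}\ u=f(G)\ \mathsf{in}\ \mathsf{let}\ v=u()\ \mathsf{in}\ v()$, where $f$ has the type displayed in the introduction. Let the context supply

$$f=\lambda g.\ \mathsf{let}\ a=g()\ \mathsf{in}\ \lambda\_.\ \mathsf{let}\ b=a()\ \mathsf{in}\ \lambda\_.\ b().$$

The three P-calls open sessions $s_1,s_2,s_3$, each the parent of the next. The objects $G$ and $a$ belong to $s_1$. The object $b$ shares the cells of $a$ but belongs to $s_2$. If P called $u$ again, O could call $a$ in the new session but could not call $b$. Thus $b$ ties one particular object to one particular session.

## 4 Pointer automata

Example 1 shows that configurations are not trees as they stand. We therefore begin with automata that work on graphs.

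**Definition 1.** Fix finite sets of *labels* and *fields*. A *store* is a finite set of labelled nodes with a distinguished *root* and, for each field, a partial function on nodes.

For a set $X$ of nodes that contains the root, $S|X$ is the store obtained from $S$ by deleting all other nodes. Pointers to deleted nodes become undefined. We write $S\sqsubseteq T$ if $S$ is isomorphic to some $T|X$.

**Definition 2.** A *pointer automaton* has finitely many initial stores, a set of accepting labels, a constant $c$, and a step relation $S\to S'$. The relation is invariant under isomorphism, and the finitely many successors of a store are computable.

A step keeps the root and all old nodes, and adds a set $Y$ of at most $c$ new nodes. It comes with a *footprint*, a set of at most $c$ old nodes that includes the root. We require two properties.

- **Restriction.** If $X$ is a set of nodes of $S$ containing the footprint, then $S|X\to S'|(X\cup Y)$.
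- **Extension.** If $S=T|X$, then $T\to T'$ for some $T'$ with $T'|(X\cup Y)=S'$, up to renaming of new nodes.

The automaton is *non-empty* if some run from an initial store reaches a store whose root has an accepting label.

Informally, a step inspects a bounded number of nodes. It may copy pointers without following them, and it never tests that a node is absent. Emptiness is undecidable in general, as will follow from Theorems 3 and 5.

## 5 Leafy pointer automata

We impose a tree shape only on those nodes that a run has not yet finished with.

**Definition 3.** Let $S_0\to\dots\to S_n$ be a run. A node of $S_i$ is *live* if it is the root or lies in the footprint of a later step. The *live part* $L_i$ is the restriction of $S_i$ to its live nodes.

**Definition 4.** A store is *$K$-leafy* if its nodes can be arranged in a forest, with at most $K$ nodes on each branch, so that the two ends of every pointer lie on a common branch. An automaton is *$K$-leafy* if all live parts of all runs from its initial stores are $K$-leafy.

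For stores, this is the familiar notion of bounded tree-depth. Liveness depends on the future of the run, but the algorithm never has to compute it.

**Theorem 2.** *Given $K$ and a $K$-leafy pointer automaton, emptiness is decidable.*

*Proof.* Let $\mathcal K$ be the class of $K$-leafy stores. It is decidable and closed under restriction.

We first recall why $\sqsubseteq$ is a well-quasi-order on $\mathcal K$ [9]. Choose a forest for each store. Annotate each node with:

- its label, and whether it is the root of the store;
- for each $j<K$, the fields that point from it to its $j$-th ancestor, and those that point from that ancestor to it.

There are finitely many annotations. By Higman's lemma and induction on $K$, these forests are well-quasi-ordered by injections that preserve annotations, parents and top-level nodes. Such an injection witnesses $\sqsubseteq$.

Let $W_0$ consist of the stores in $\mathcal K$ whose root has an accepting label, and put

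$$W_{i+1}=W_i\cup\{S\in\mathcal K\mid S\to S'\sqsupseteq U\text{ for some }S'\text{ and some }U\in W_i\}.$$

By Extension, each $W_i$ is upward closed in $\mathcal K$.

Suppose $S\to S'\sqsupseteq U$ with $U$ minimal in $W_i$. Let $X$ consist of the footprint and the old nodes in the copy of $U$. By Restriction, $S|X\in W_{i+1}$, and this store has at most $|U|+c$ nodes. So the minimal elements of $W_{i+1}$ can be found by finite enumeration from those of $W_i$. The minimal elements of $W_0$ have one node. By the well-quasi-order, the sequence stabilises at a computable set $W$.

We claim that the automaton is non-empty if and only if some initial store has a restriction in $W$.

By Extension and induction on $i$, every store with a restriction in $W_i$ can reach acceptance. This gives one direction.

Conversely, take an accepting run with live parts $L_0,\dots,L_n$, all of which lie in $\mathcal K$. We have $L_n\in W_0$. The store $L_i$ contains the footprint of the next step and all old nodes of $L_{i+1}$. By Restriction, $L_i\to S'\sqsupseteq L_{i+1}$ for some $S'$. Hence $L_0\in W$. ∎

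## 6 From RML to pointer automata

In RML$_{2\vdash1}$, the context cannot re-enter a function indefinitely. Let $D$ be the largest depth of a type in $\Gamma$.

**Lemma 1.** *In every run of $M$, the stack contains at most $|M|+1$ sessions, and each session has at most $D$ proper ancestors.*

*Proof (Sketch).* The objects available during a call have their code inside the argument of that call, or inside arguments that occur earlier in the text. Hence the calls pending on the stack occur at strictly decreasing positions. See Appendix A.1. ∎

The entire stack can therefore be kept in the root of a store.

**Theorem 3.** *Given $\Gamma\vdash M,N:\theta$, one can construct a pointer automaton $\mathcal A_{M,N}$ that is non-empty if and only if $M$ has a complete trace that is not a trace of $N$.*

*Proof (Sketch).* The automaton runs both machines on the same trace. They share their sessions and objects, but have separate cells and records. When $N$ diverges or responds differently from $M$, it is *dropped* and $M$ continues alone. The automaton accepts when the trace is complete and $N$ has been dropped. See Appendix A.2. ∎

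## 7 Non-crossing RML

**Definition 5.** A type is *crossing* if it has the form $\sigma_1\to\dots\to\sigma_k\to\sigma\to\tau$, where $k\ge0$, $\mathrm{dp}\,\sigma\ge3$ and $\mathrm{dp}\,\tau\ge2$.

For comparison, the two fragments of [7] require, respectively, that $\mathrm{dp}\,\tau=0$ and that $\mathrm{dp}\,\sigma\le1$, in every such decomposition of the type of a free variable.

To arrange a configuration as a tree, we group atoms by the computation that made them. An *activation* is the initial evaluation of $M$, or the evaluation of a method body started by an O-call. An activation *creates* the cells it allocates, the sessions it opens, their argument objects, and the object it returns, if any. Initial sessions are attributed to the initial activation.

A run *uses* an atom in the following cases:

- it uses a cell by reading or writing it;
- it uses a session as the target of a P-call;
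- an O-call uses the called object, and all sessions from the top session up to the session of that object.

A $\mathsf{let}$ *expires* when its body delivers a ground value. The next lemma is our counterpart of the removal of a node by an answer in [10].

**Lemma 2.** *Suppose an activation enters a $\mathsf{let}$ at time $t$, and this $\mathsf{let}$ expires at time $t'$. Then no atom created between $t$ and $t'$ is used after $t'$.*

Consequently, an activation has only boundedly many atoms that still matter, even if it contains loops. The context, on the other hand, may start any number of activations.

For a non-initial activation $\alpha$, let $o_\alpha$ be the object called and $s_\alpha$ the session from which it was called. Let $\mathrm{lex}(\alpha)$ be the creator of $o_\alpha$, and $\mathrm{host}(\alpha)$ the creator of $s_\alpha$. These are the two hierarchies mentioned in the introduction.

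A session is *lasting* if it was opened by a call with a non-ground result type. An activation $\alpha$ is *lasting* if $s_\alpha$ is lasting and the method run by $\alpha$ has a non-ground result type.

**Lemma 3.** *Suppose no type in $\Gamma$ is crossing. The activations of any run of $M$ can be arranged in a tree, with at most $|M|+1$ nodes on each branch, such that for each non-initial $\alpha$:*

1. *$\mathrm{lex}(\alpha)$ is a proper ancestor of $\alpha$;*
2. *if $\alpha$ is lasting, then $\mathrm{host}(\alpha)$ is a proper ancestor of $\alpha$.*

**Theorem 4.** *If no type in $\Gamma$ is crossing, then $\mathcal A_{M,N}$ is $K$-leafy for*

$$K=1+(|M|+1)(2|M|+|N|+|\Gamma|+3).$$

*Proof (Sketch).* In the tree of Lemma 3, replace each activation by a chain of its live atoms. Lemma 2 bounds the length of these chains. All pointers between atoms follow branches, except those from returned objects to sessions that are not lasting. If such an object is live, its session is still on the stack. We move the boundedly many sessions on the stack to the top of the tree. Appendix B proves the two lemmas and the theorem. ∎

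**Corollary 1.** *Contextual equivalence is decidable for terms of RML$_{2\vdash1}$ none of whose free variables has a crossing type.*

*Proof.* Convert the terms to canonical form and apply Theorem 2 to $\mathcal A_{M,N}$ and $\mathcal A_{N,M}$. By Theorems 1 and 3, the terms are equivalent exactly when both automata are empty. ∎

## 8 From Turing machines to RML

We now show that the condition of Corollary 1 cannot be relaxed. Write $\Omega$ for a divergent term of any type.

**Theorem 5.** *Let $\Gamma\vdash\theta$ be a sequent of RML$_{2\vdash1}$ in which some variable has a crossing type. Then equivalence at this sequent is $\Pi^0_1$-complete, even when one of the two terms is $\Omega$.*

*Proof.* Whether a term has a given complete trace is decidable, because its responses are computable (Appendix A.2). So inequivalence is recursively enumerable.

For hardness, take a deterministic Turing machine on a one-way infinite blank tape. It has initial state $q_0$, halting state $q_h\ne q_0$, and transitions $\delta(q,a)=(q',a',d)$ with $d\in\{L,R\}$. We may assume that it never moves left from the first square. Write $\bar d$ for the direction opposite to $d$.

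*Notation.* Let $f:\sigma_1\to\dots\to\sigma_k\to\sigma\to\tau$ be the variable of crossing type. The *main method* of a non-ground type is application or, for a reference, write.

- $\langle C\rangle$ is the literal whose main method ignores its argument and evaluates $C$. Its other method, if there is one, diverges.
- $\mathsf{dflt}$ is $()$, $0$ or $\langle\Omega\rangle$, according to the type required.
- $z()$ calls the main method of $z$ with argument $\mathsf{dflt}$.
- $F(V)$ applies $f$ to $k$ default arguments and then to $V$.
- $\mathsf{assert}\ \varphi$ diverges unless $\varphi$ holds.
- $\mathsf{new}$ declares a variable over a finite set, represented by finitely many cells.

*The term.* Define $M$ as follows, where the named literals are substituted textually.

```
M      = new phase := squares; new state := q0; new first := true;
         let u = F(G) in F(H); assert state = qh; dflt

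G      = ⟨ assert phase = squares;
           new sym := blank;    new head := first;
           new used_L := first; new used_R := false;
           first := false; Square ⟩

Square = ⟨ if phase = link_R and not used_R
             then used_R := true; phase := link_L; Port_R
           else if phase = link_L and not used_L
             then used_L := true; phase := linked; Port_L
           else Ω ⟩

Port_d = ⟨ if phase = take and head and δ(state,sym) has the form (q,a,d)
             then state := q; sym := a; head := false;
                  phase := give_(opposite of d); dflt
           else if phase = give_d
             then head := true; phase := moved; dflt
           else Ω ⟩

H      = ⟨ phase := link_R; let v = u() in assert phase = linked; Link ⟩

Link   = ⟨ phase := take; v(); assert phase = moved; dflt ⟩
```

The literals `G` and `H` can be given type $\sigma$ because $\mathrm{dp}\,\sigma\ge3$. The calls $u()$ and $v()$ are well typed because $\mathrm{dp}\,\tau\ge2$. Expanding the abbreviations gives a canonical form. We show that $M$ has a complete trace exactly when the machine halts. Since $\Omega$ has no complete trace, Theorem 1 then gives the result.

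*A complete trace implies halting.* In a complete trace no call diverges. In particular, O never calls a default object.

Squares are created only in the session that receives `G`. No port is created there, since the phase is `squares`.

Consider a session opened by $u()$. Apart from defaults, O can call only `G`, the squares, and objects created in this session. During the session, calls to `G` or to ports diverge. The phase must pass from `link_R` through `link_L` to `linked`. So the session creates exactly one $R$-port and then exactly one $L$-port. We say that it *links* the square of the first port to the square of the second.

The flags ensure that each square has at most one port of each kind, and that the first square has no $L$-port. Following links from the first square therefore gives a sequence $c_0,c_1,\dots$ of distinct squares. The $L$-port of $c_{i+1}$ belongs to the link from $c_i$.

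Now consider a session opened by $v()$. Calls to `G` or to squares diverge in it. By visibility, **the only ports that O can call are the two belonging to the session $v$.** To take the phase from `take` to `moved`, O must first call a $d$-port of the square holding the head, where $d$ is the direction prescribed by $\delta$. It must then call the $\bar d$-port of the same link. Any further call diverges.

All squares start blank, and the head starts on $c_0$. By induction, each call of a `Link` object performs one correct machine step on the tape $c_0,c_1,\dots$. Nothing else changes `state`, so the final assertion implies that the machine halts.

*Halting implies a complete trace.* Suppose the machine halts after visiting $n$ squares. During $F(\mathtt G)$, O creates $c_0,\dots,c_{n-1}$ and returns. During $F(\mathtt H)$, it calls `H` once for each $i<n-1$. In the resulting session it calls $c_i$ and then $c_{i+1}$, and returns.

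O now holds a `Link` object for each adjacent pair of squares. For each machine step, it calls the appropriate one and then the two ports, in the order described above. Finally it returns from $F(\mathtt H)$. The assertion succeeds and $M$ returns. ∎

**Corollary 2.** *Equivalence in RML$_{i\vdash j}$ is decidable if and only if $i\le1$ and $j\le1$.*

*Proof.* Types of order at most 1 are not crossing, so Corollary 1 gives decidability. Theorem 5 covers $i\ge2$. The case $j\ge2$ is the undecidability of closed second-order terms [16]. ∎

## 9 Conclusion and further work

Contextual equivalence in RML$_{2\vdash1}$ is undecidable, and a test on the types of the free variables identifies exactly the sequents responsible. The test detects whether the hierarchy of closures and the hierarchy of sessions can be merged into one tree, apart from links that an answer will remove. This also completes the classification of finitary RML by order.

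We have not determined the complexity of the decidable cases. Nor have we classified individual sequents outside RML$_{2\vdash1}$. There Lemma 1 fails, and a tree of the kind built here would have to be combined with an unbounded stack.

## A Additional material for Section 6

### A.1 Proof of Lemma 1

Number the syntax tree of $M$ in post-order, treating a call $z.\mu(A)$ as a node to the left of the body of its $\mathsf{let}$. Write $\mathrm{site}(s)$ for the number of the call that opened a non-initial session $s$. Write $\mathrm{lit}(o)$ for the number of the literal of an object $o$. Note that $s_0$ is never a parent, and that the other initial sessions contain no objects.

**(a)** *If the parent $r$ of $s$ is not initial, then $\mathrm{site}(r)<\mathrm{site}(s)$.*

The session $r$ is the value of the target variable $z$ of the call that opens $s$. So $r$ was opened by the call at the binder of $z$. That call lies to the left of every occurrence of $z$.

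**(b)** *Every object $o$ in a session $s\ne s_0$ has an origin, which is the argument object of $s$ or of an ancestor of $s$. Either $o$ is its origin, or the literal of $o$ lies strictly inside that of its origin and the type of $o$ has smaller depth.*

We argue by induction on the run. An argument object is its own origin. An object returned into $s$ results from calling an object $o'$ of $s$ or of an ancestor of $s$, and it inherits the origin of $o'$.

Combining (a) and (b) gives:

**(c)** *If $o$ can be called from $s\ne s_0$, then $\mathrm{lit}(o)<\mathrm{site}(s)$.*

Every call in the body of $o$ has a number below $\mathrm{lit}(o)$. The sessions on the stack therefore satisfy $\mathrm{site}(s_1)>\mathrm{site}(s_2)>\cdots$, which gives the first bound.

For the second bound, the result of a call has smaller depth than its target, and only non-ground values can be called. ∎

### A.2 Proof of Theorem 3

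Runs of $M$ and $N$ with the same trace have the same sessions and objects. They also agree on parents and on the session of each object. We represent such a pair of runs by one store.

**Stores.** The nodes are the root, the sessions, the objects, and the cells of both terms. Each label specifies the sort of its node.

- A cell is labelled by its value.
- A session has a field for its parent.
- An object has a field for its session, and holds one record for each term. Positions and ground values are kept in its label. Each variable bound to a cell or session has a field.
- The root holds the stack, with two records at each record position, encoded in the same way. Its label also says whether $N$ has been dropped. After that point no new records are made for $N$.

By Lemma 1, finitely many labels and fields suffice. There is one initial store for each choice of values for the ground free variables.

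**O-steps.** An O-call or O-return is performed for both terms, or for $M$ alone if $N$ has been dropped. The footprint of an O-return is the root. The footprint of an O-call consists of the root, the object, and the sessions from the top session up to the session of the object. At most $D$ parent fields may be followed.

**P-steps.** Each term that is still present evaluates its top record until its next move. This computation involves only the cells currently in scope. Up to renaming of cells it has finitely many states, so its outcome, including divergence, is computable.

If $M$ diverges, there is no step. Otherwise the move of $M$ is performed. The move of $N$ is performed too if it agrees with that of $M$ in kind, target, method and ground value. If it does not agree, or if $N$ diverges, then $N$ is dropped. Cells that are allocated and leave scope within the step are not added to the store.

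The footprint consists of the root, the old cells accessed by either term, and the targets of their calls.

**The axioms.** On an arbitrary store, a step is enabled only if every node required for its footprint is present and has the right sort, and the stack bound is respected. All other pointers are merely retained, discarded or copied. A copy of an undefined pointer is undefined.

Footprints and sets of new nodes have at most $c=|M|+|N|+D+3$ elements. The enabledness and outcome of a step depend only on the labels of footprint nodes and the pointers between them. Each pointer written by the step either leads to a new node or is copied from a footprint node. Copying commutes with the deletion of nodes outside the footprint. Hence Restriction and Extension hold.

**Acceptance.** A label is accepting if it says that the stack is $s_0$ and that $N$ has been dropped.

Runs from initial stores never encounter an undefined pointer, and they follow exactly the runs of $M$. Since $N$ responds deterministically, it is dropped precisely when the current trace ceases to be a trace of $N$. ∎

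## B Additional material for Section 7

### B.1 Proof of Lemma 2

Let $\alpha$ be the activation, and call the atoms created between $t$ and $t'$ *stale*. We show that the following hold from time $t'$ onwards.

1. No session on the stack is stale, and no record on the stack mentions a stale atom.
2. A non-stale session has no stale parent, and the record of a non-stale object mentions no stale atom.
3. Every stale object belongs to a stale session.

Consider time $t'$. The stack below $\alpha$ has not changed since $t$. The environment of $\alpha$ is again the one it had at $t$, and the value delivered is ground. This gives (1).

Parents and the records of objects never change, which gives (2).

Between $t$ and $t'$, the record of $\alpha$ remains on the stack. Every object created in that period is placed in a session above this record. Such a session was opened after $t$, which gives (3).

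Now consider any later step. It can use only atoms mentioned on the stack, ancestors of the top session, and objects belonging to the top session or its ancestors. By (1)–(3), none of these is stale. New records and sessions obtain their pointers from the stack, from the called object, or from fresh atoms. So (1)–(3) are preserved. ∎

### B.2 Proof of Lemma 3

The *lexical chain* of an activation $\gamma$ is $\gamma,\mathrm{lex}(\gamma),\mathrm{lex}^2(\gamma),\dots$. We first record a fact.

**(d)** *Every atom mentioned in a record of $\gamma$, or in the record of an object created by $\gamma$, was created by a member of the lexical chain of $\gamma$. So was every ancestor of a session opened by $\gamma$.*

Indeed, the environment of $\gamma$ starts as a copy of an environment of $\mathrm{lex}(\gamma)$. The only atoms added to it are cells and sessions created by $\gamma$. The parent of a session opened by $\gamma$ occurs in this environment. Both claims follow by induction on the run.

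Define the parent of a non-initial activation in the tree by

$$\mathrm{up}(\alpha)=\begin{cases}\mathrm{host}(\alpha)&\text{if $\alpha$ is lasting and $o_\alpha$ is an argument object,}\\ \mathrm{lex}(\alpha)&\text{otherwise.}\end{cases}$$

In both cases $\mathrm{up}(\alpha)$ started before $\alpha$. We prove claims 1 and 2 by induction on starting times.

*First case of the definition.* Claim 2 is immediate. The object $o_\alpha$ is the argument object of $s_\alpha$ or of an ancestor of $s_\alpha$, and it has the same creator as that session. By (d), $\mathrm{lex}(\alpha)$ lies in the lexical chain of $\mathrm{host}(\alpha)$. By the induction hypothesis, it is $\mathrm{host}(\alpha)$ or a tree ancestor of it. This proves claim 1.

*Second case of the definition.* Claim 1 is immediate. Suppose $\alpha$ is lasting. Then $o_\alpha$ is not an argument object, and its type has depth at least 2. By (b), its origin has a type $\sigma$ of depth at least 3.

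This origin is the argument object of a session $s$, opened by calling a value of some type $\sigma\to\tau$. That type is a suffix of a type in $\Gamma$. Since no type in $\Gamma$ is crossing, $\mathrm{dp}\,\tau\le1$.

Hence no child of $s$ is lasting, and so no child of $s$ has children. Now $s_\alpha$ is $s$ or a descendant of $s$, and it is lasting. Therefore $s_\alpha=s$.

The session of $o_\alpha$ lies between $s_\alpha$ and $s$, so it is also $s$. Thus $o_\alpha$ was returned by the activation $\alpha'=\mathrm{lex}(\alpha)$ with $s_{\alpha'}=s_\alpha$. This activation is lasting and has the same host as $\alpha$. Claim 2 follows from the induction hypothesis for $\alpha'$.

*Height.* Give each non-initial $\alpha$ the number $\mathrm{lit}(o_\alpha)$, and give the initial activation the number $|M|+1$.

If $\mathrm{up}(\alpha)=\mathrm{lex}(\alpha)$, the literal of $o_\alpha$ occurs in the body run by $\mathrm{lex}(\alpha)$, so $\alpha$ has the smaller number. If $\mathrm{up}(\alpha)=\mathrm{host}(\alpha)$, then (c) gives $\mathrm{lit}(o_\alpha)<\mathrm{site}(s_\alpha)$, and that call occurs in the body run by $\mathrm{host}(\alpha)$. Numbers therefore decrease strictly along branches. ∎

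### B.3 Proof of Theorem 4

Fix a run of $\mathcal A_{M,N}$ from an initial store, and a moment between two of its steps.

The run determines a run of $M$. It also determines a run of $N$, which ends with the response or divergence that causes $N$ to be dropped, if that happens. Until then the two runs have the same activations, and the same functions $\mathrm{lex}$ and $\mathrm{host}$. Each live atom is used later by one of these two runs.

**Counting live atoms.** Within one activation, a $\mathsf{let}$ cannot be entered again until it has expired. Apply Lemma 2 to the run of $M$. For each activation and each binder of $M$, at most one instance of that binder contributes atoms that this run uses later. An instance contributes either a cell, or a session and possibly its argument object.

The same argument applies to $N$. The only further atoms it can make live are its own cells and the targets of its calls. Allowing for one returned object and for the initial sessions, each activation has created at most

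$$B=2|M|+|N|+|\Gamma|+2$$

live atoms.

**The forest.** Put the root of the store at the top. Below it, put a chain consisting of the live sessions on the stack. Below that, put the tree of Lemma 3, replacing each activation by a chain of its remaining live atoms. Activations with no such atoms are contracted.

By Lemmas 1 and 3, each branch has at most $1+(|M|+1)+(|M|+1)B=K$ nodes.

**Pointers.** The root and the live sessions on the stack share a branch with every node. Consider a pointer between two other live nodes.

- Suppose it is a variable field of an object, or the parent field of a session. Fact (d) holds for the records of both terms. Together with claim 1 of Lemma 3, it places the two ends on one branch.
- Suppose it leads from an argument object to its session. Then both ends have the same creator, so they lie in one chain.
- Suppose it leads from the object returned by an activation $\alpha$ to its session. If that session is lasting, then $\alpha$ is lasting, and claim 2 of Lemma 3 applies.

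It remains to consider a live returned object whose session $s$ is not lasting. The session $s_0$ is always on the stack, so assume $s\neq s_0$. Then $s$ was opened by a call with a ground result, so it never has children. The object is live, so it will be called later, and this can happen only from $s$ itself. A session is never pushed a second time. Hence $s$ is on the stack now, and this case has already been covered.

Every live part is therefore $K$-leafy. ∎
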